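# Probabilistic Finite Automaton Emptiness Is Undecidable for a Fixed Three-State Automaton and a Computable Cutpoint

Claude

*Autonomous unpublished manuscript*

**Abstract.** We exhibit a probabilistic finite automaton (PFA) with three states and positive rational transition matrices, together with a computable cutpoint, for which emptiness is undecidable. The only input is a rational starting distribution. For the same automaton, it is undecidable whether two rational starting distributions have the same value. Both problems are decidable with two states, so the number three is optimal.

Our cutpoint is defined by an infinite series, and we do not settle the three-state problem for rational cutpoints. With six states we obtain undecidability for every cutpoint, with an arbitrarily large gap: value 1 cannot be distinguished from value at most ε.

## 1 Probabilistic finite automata (PFA)

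A PFA is a Markov chain whose transition matrix is selected, step by step, by the letters of an input word. Each word is accepted with some probability. The *PFA Emptiness Problem* asks whether this probability can exceed a cutpoint λ. Its undecidability is a standard source of negative results in planning and verification [8]. We study how many states it needs.

### 1.1 Formal problem definition

A PFA with $d$ states consists of stochastic matrices $M_\sigma\in\mathbb Q^{d\times d}$ for the letters σ of a finite alphabet, a starting distribution $\pi\in\mathbb Q^d$, and the indicator vector $f\in\{0,1\}^d$ of the accepting states. The *acceptance probability* of a word and the *value* of the PFA are
$$\phi(\sigma_1\ldots\sigma_m)=\pi M_{\sigma_1}\cdots M_{\sigma_m}f,\qquad \operatorname{val}(\pi)=\sup_w\phi(w).$$
As in Rote [12], the cutpoint $0<\lambda<1$ is a fixed real number and is not part of the input.

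> **PFA Emptiness with cutpoint λ.** Given a PFA, is there a word $w$ with $\phi(w)>\lambda$?

A real number is *computable* if an algorithm can approximate it to any requested precision.

### 1.2 Statement of results

Undecidability goes back to Nasu and Honda [10]. Claus [3] proved it for nine states, and he showed that the two-state case is decidable. Rote [12] reached seven states, even with fixed matrices, and six states if $f$ may have fractional entries. These are the smallest published numbers that we know of. Rote asked for the minimum, and he suggested that five or even three states would need a different, possibly geometric, method.

| Source | States | Variable input | Cutpoint |
|---|---|---|---|
| Claus [3] | 9 | matrices | $1/9$ |
| Rote [12, Thm. 1b] | 7 | π | $1/7$ |
| Rote [12, Thm. 2b] | 6 | fractional $f$ | adjustable through $f$ |
| Rote [12, Sec. 5.1] | 15 | matrices | any, with a gap |
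| **Theorem 1** | **3** | π | suitable computable number |
| **Theorem 3** | **6** | matrices | any, with a gap |

*Table 1. Undecidable versions of PFA Emptiness.*

**Theorem 1.** *Every open subinterval of $(0,1)$ contains a computable number λ with the following property. There is a fixed finite set of positive rational stochastic $3\times3$ matrices for which PFA Emptiness with cutpoint λ and $f=(1,0,0)^T$ is undecidable. The only input is the starting distribution $\pi\in\mathbb Q^3$. The same holds for the acceptance criterion $\ge\lambda$.*

The cutpoint is itself a value of this automaton. This gives a statement in which all data are rational.

**Theorem 2.** *For the matrices of Theorem 1, there is a fixed rational distribution $\pi_0$ such that it is undecidable, given a rational distribution π, whether $\operatorname{val}(\pi)=\operatorname{val}(\pi_0)$ or $\operatorname{val}(\pi)>\operatorname{val}(\pi_0)$.*

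Neither theorem holds with two states. In that case, a distribution is a number in $[0,1]$, and each letter acts by an affine map $F$. The closed convex hull of the reachable numbers is the shortest interval $[l,h]$ that contains the start and satisfies $l\le F(l),F(h)\le h$ for all $F$. This is a rational linear program. The value is therefore a rational number that can be calculated exactly, and it can be compared with any fixed computable cutpoint.

Our third result applies to all cutpoints.

**Theorem 3.** *Let $0<\varepsilon<1$ be rational. No algorithm distinguishes six-state PFAs with value $1$ from six-state PFAs with value at most ε. This holds with a single start state and a single accepting state. In particular, six-state PFA Emptiness is undecidable for every real cutpoint $0<\lambda<1$, with either acceptance criterion.*

### 1.3 Contributions of this paper and relations to other problems

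The earlier constructions with few states [2, 3, 12] start from the Post Correspondence Problem. They compare two strings through a squared difference, which takes six coordinates. With three states, the distributions form a triangle, so only two coordinates are available.

We store a whole configuration of a counter machine in the slope of a line. The line is almost tangent to a parabola, and the curvature of the parabola penalizes every incorrect step. Dube [5] showed that it is undecidable whether a planar self-affine set meets a given segment. Our question concerns a half-plane, so it depends only on the convex hull of the reachable points.

Theorem 3 sharpens the gap results of Condon and Lipton [4] and of Gimbert and Oualhadj [7]. Its new ingredient is a simulation by nonnegative $3\times3$ matrices, in which the inequality between the arithmetic and geometric means detects errors.

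### 1.4 Counter machines

A counter machine has finitely many counters with values in $\mathbb N$. An instruction can increment a counter, or it can branch on whether a counter is zero and decrement it if it is not. Two counters suffice to simulate a Turing machine, and halting is undecidable for two-counter machines started with empty counters [9, Chapter 14].

Fix an undecidable, recursively enumerable set $U\subseteq\mathbb N$. By using one counter for output and two for the simulation, we obtain a deterministic three-counter machine with these properties:

- It starts with empty counters and runs forever.
- It has an instruction `report`, which leaves the counters unchanged.
- The values of the first counter at the executions of `report` are exactly the elements of $U$.

## 2 Proofs of Theorem 1 and Theorem 2 (three states)

We construct a fixed automaton and starting distributions $\pi(x)$, for $x\in\mathbb N$, such that the cutpoint can be exceeded if and only if $x\in U$. The construction involves a large integer $k\ge2$ and a small rational $\delta>0$, which are chosen in Step 3.

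### 2.1 Step 1: Modeling the counters by primes

We represent counter values $(i,j,l)$ by $N=2^i3^j5^l$, and we turn the machine into a finite directed graph. Each node $t$ has a set $\Pi_t\subseteq\{2,3,5\}$ of *allowed primes*. Each edge has a factor
$$\rho\in\{1,2,3,5,\tfrac12,\tfrac13,\tfrac15\}.$$
An edge from $t$ to $t'$ leads from the configuration $(t,N)$ to $(t',\rho N)$. A configuration $(t,N)$ is *valid* if $N$ is a product of primes from $\Pi_t$. Repetitions and the empty product are permitted.

Every instruction gets a node where all three primes are allowed. Let $p$ be the prime of the counter concerned.

- An increment is an edge with factor $p$.
- The nonzero branch of a test is an edge with factor $1/p$.
- The zero branch is a path of two edges with factor 1. Its middle node is new and allows all primes except $p$.
- The instruction `report` is an edge with factor 1.

From each valid configuration, exactly one edge leads to a valid configuration. Let $(t_n,N_n)$, for $n\ge0$, be the resulting infinite run, where $t_0=0$ and $N_0=1$.

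Now we add a *query node* $q$ with $\Pi_q=\{3,5\}$. It has no outgoing edges, and it is entered from `report` by a *query edge* with factor 1. It is not part of the run. We number all nodes by consecutive integers, starting at 0.

The *candidates at time* $n\ge1$ are the configurations that are reached from $(t_{n-1},N_{n-1})$ by one edge, including the query edge. They need not be valid. The only candidate at time 0 is $(0,1)$. Thus a valid candidate at time $n$ whose node is not $q$ must be $(t_n,N_n)$.

**Lemma 4 (Separation Lemma).** *Let $(t,N)$ be a candidate, and put $u=N^{-k}$. Then $u\le5^k$, and every positive integer $P\ne N$ satisfies*
$$\bigl((P/N)^k-1\bigr)^2\ge5^{-k}u .$$

*Proof.* The denominator of $N$ is at most 5. Hence $5N\ge1$ and $|P/N-1|\ge1/(5N)$. Since $|z^k-1|\ge|z-1|$ for $z>0$, the left side is at least $(5N)^{-2}\ge(5N)^{-k}$. ∎

### 2.2 Step 2: Modeling configurations by lines

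A *test* is an affine function on the plane of the form
$$T_{\theta,a,c}(X,Y)=\theta X+(1-\delta a)\,Y-\theta^2c,\qquad \theta>0 .$$
For $a=0$ and $c=1$, its zero line is the tangent to the parabola $Y=-X^2/4$ at $(2\theta,-\theta^2)$. A configuration with number $N$ will correspond to $\theta=a=N^{-k}$, so the number is stored twice. We consume the copy θ to check validity, and then we restore it from the copy $a$.

For a prime $p$, the *loop map* is
$$D_p(X,Y)=(p^{-k}X,\;p^{-2k}Y).$$
For an edge $e$ with factor ρ, put $g=\rho^{-k}$. Put $\gamma=g$, except that $\gamma=2$ for the query edge. The *edge map* is
$$E_e(X,Y)=(2,-1)+\alpha X\cdot(1,-1)+\beta Y\cdot(1-\gamma,\gamma),
\qquad \alpha=\frac{\delta}{2g},\quad\beta=\frac{\delta^2}{2g^2}.$$

**Lemma 5 (Simulation Lemma).** *We have*
$$T_{\theta,a,c}\circ D_p=p^{-2k}\,T_{p^k\theta,\,a,\,c}.\tag{1}$$
*If $c=1+\delta u+\frac12\delta^2u^2c'$, then*
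$$T_{1,u,c}\circ E_e=\beta\,T_{gu,\,\gamma u,\,c'}.\tag{2}$$

*Proof.* Equation (1) follows by substitution. On the left side of (2), the coefficient of $X$ is $\alpha\delta u=\beta gu$. The coefficient of $Y$ is
$$\beta\bigl(1-\gamma+\gamma(1-\delta u)\bigr)=\beta(1-\delta\gamma u).$$
The constant term is $1+\delta u-c=-\beta(gu)^2c'$. ∎

### 2.3 Step 3: Placing all nodes in one plane

Each node $t$ gets its own coordinate system. The point with *$t$-coordinates* $(X,Y)$ is
$$S_t(X,Y)=(X+8t,\;Y-16tX-64t^2).$$
In particular, 0-coordinates are the ordinary coordinates. The maps $S_t$ preserve $Y+X^2$, and $S_t^{-1}S_{t'}=S_{t'-t}$. The *box* of $t$ is $S_t([-3,3]^2)$.

The alphabet has two kinds of letters. Each letter acts on the plane by a rational affine map.

- For each node $t$ and each $p\in\Pi_t$, a *loop letter* acts by $S_tD_pS_t^{-1}$.
- For each edge $e$ from $t$ to $t'$, an *edge letter* acts by $S_tE_eS_{t'}^{-1}$.

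In both cases, the letter *belongs to* $t$. The *start point* for the input $x$ has $q$-coordinates
$$(2v,-v^2),\qquad v=2^{-kx}.$$
It lies in the box of $q$.

We now choose the constants in the following order.

1. Pick a rational $\lambda_0$ in the interval prescribed in Theorem 1.
2. Write $\ell=X+(1-\delta)Y$. Let Δ be the triangle whose vertices, in terms of $(X,\ell)$, are
$$(0,(1-\lambda_0)H),\qquad(H,-\lambda_0H),\qquad(-H,-\lambda_0H).$$
Choose the integer $H$ so large that $\lambda_0+2/H$ lies in the prescribed interval and all boxes lie in the interior of Δ for every $\delta\in[0,\frac12]$. This is possible because the origin is an interior point and the boxes have uniformly bounded $(X,\ell)$-coordinates.
3. For these δ, we have $|X|\le H$ and $|Y|\le4H$ on Δ. Hence some $R\ge1$, independent of δ, bounds the absolute values of the $t$-coordinates on Δ for all nodes $t$.
4. Choose $k\ge2$ with $2^k\ge R$.
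5. Choose a rational $\delta>0$ so small that, for every edge,
$$\delta\le5^{-k}/20,\qquad |1-\gamma|\sqrt{\beta R}\le0.1,\tag{3}$$
$$E_e([-R,R]^2)\subseteq[1.95,\,2.05]\times[-1.05,\,-0.95].\tag{4}$$
This is possible because α and β tend to 0 with δ.

By item 4 and (4), every letter that belongs to $t$ maps all of Δ into the box of $t$.

### 2.4 Step 4: Turning the maps into positive stochastic matrices

The three states are the vertices of Δ, and the first vertex is the accepting state. We identify a point of Δ with the distribution given by its barycentric coordinates.

Row $i$ of $M_\sigma$ is the image of vertex $i$ under the letter σ. This image is a rational interior point, so $M_\sigma$ is rational, positive and stochastic. The start point gives a rational distribution $\pi(x)$, which can be computed from $x$. Since affine maps preserve convex combinations, reading a word applies the maps of its letters to the start point, one after the other. We call the resulting points *reachable*.

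To define the cutpoint, put $u_n=N_n^{-k}\in(0,1]$ and
$$c_n=\sum_{j\ge n}(1+\delta u_j)\prod_{i=n}^{j-1}\frac{\delta^2u_i^2}{2}.$$
These series converge at a known geometric rate, and their terms can be calculated by running the machine. Thus $c_0$ is computable. Moreover,
$$1\le c_n\le2,\qquad c_n=1+\delta u_n+\tfrac12\delta^2u_n^2\,c_{n+1}.\tag{5}$$
We set
$$\lambda=\lambda_0+c_0/H .$$
This number lies in the prescribed interval and does not depend on $x$.

The first barycentric coordinate of a point is $\lambda_0+\ell/H$. Hence, if a word $w$ leads to the point $z$, then
$$\phi(w)-\lambda=T_{1,1,c_0}(z)/H.\tag{6}$$
We will evaluate (6) by removing the letters of $w$ from the right, using Lemma 5. A successful word therefore spells the computation backwards.

### 2.5 Step 5: Bounding the reachable points

**Lemma 6.** *In $t$-coordinates, the following hold.*

1. *Every point in the box of another node satisfies $Y\le-X^2/2$.*
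2. *Every reachable point satisfies $Y\le-X^2/5$.*

*Proof.* A point in another box has $|X|\ge5$ and $Y+X^2\le12$. This gives the first statement.

For the second statement, we use induction on the length of the word. If the last letter belongs to another node, the first statement applies. The loop letters of $t$ preserve the inequality. An edge letter of $t$ establishes it by (4), because $2.05^2/5<0.95$. Finally, the start point lies in another box if $t\ne q$, and on the parabola $Y=-X^2/4$ if $t=q$. ∎

The next lemma shows that taking an edge before θ has become exactly 1 costs a quadratic penalty, whatever the rest of the word is.

**Lemma 7 (Penalty Lemma).** *Let $e$ be an edge from $t$ to $t'$. Let $(X',Y')$ be the $t'$-coordinates of a reachable point, and let $(X,Y)=E_e(X',Y')$. Then, for every θ,*
$$\theta X+Y-\theta^2\le-(\theta-1)^2/4 .$$

*Proof.* With $\eta=\theta-1$, the left side equals
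$$-\eta^2+\eta\alpha X'+\beta Y'+\eta(1-\gamma)\beta Y'.$$
By Lemma 6, we can put $s=\sqrt{-\beta Y'}$. Since $\alpha^2=\beta/2$, the same lemma gives $|\alpha X'|\le\sqrt{5/2}\,s\le1.6\,s$. By (3), $|1-\gamma|\,s\le0.1$. The expression is therefore at most
$$-\eta^2+1.7\,|\eta|\,s-s^2\le-(1-0.85^2)\,\eta^2\le-\eta^2/4 .\qquad∎$$

### 2.6 Step 6: Correctness of the reduction

**Lemma 8.** *If $x\notin U$, then $\phi(w)<\lambda$ for every word $w$.*

*Proof.* For a candidate $(t,N)$ at time $n$, put $u=N^{-k}$. Put $a=u$ if $t\neq q$, and $a=2u$ if $t=q$. We claim:

> The test $T_{u,a,c_n}$ is negative at the $t$-coordinates of every reachable point.

By (6), the case $n=0$ is the lemma. We prove the claim by induction on the length of the word, simultaneously for all times and all candidates.

Remove from the word its longest suffix of loop letters of $t$, and let $P$ be the product of their primes. Let $(X,Y)$ be the $t$-coordinates of the point reached by the remaining word. By (1), it suffices to prove
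$$T_{\theta,a,c_n}(X,Y)<0,\qquad\text{where }\theta=(P/N)^k .$$
We will use $c_n\ge1$, and also $\delta a\le0.1$, which follows from Lemma 4 and (3). There are four cases.

*Case A: The remaining word ends with a letter of another node, or it is empty and $t\ne q$.* The point lies in another box. By Lemma 6,
$$T_{\theta,a,c_n}(X,Y)\le\theta X-0.45X^2-\theta^2\le\theta^2/1.8-\theta^2<0 .$$

*Case B: It ends with an edge letter of $t$, and $P\ne N$.* Here $t\ne q$, so $a=u$. By (4), $|Y|\le2$. Lemma 4 and (3) give $(\theta-1)^2\ge20\delta u$. Hence, by Lemma 7,
$$T_{\theta,u,c_n}(X,Y)\le-(\theta-1)^2/4+2\delta u\le-3\delta u<0 .$$

*Case C: It ends with an edge letter of $t$, and $P=N$.* The candidate is valid and $t\ne q$, so it is $(t_n,N_n)$. We have $\theta=1$ and $a=u=u_n$. By (5), we can apply (2) to remove the edge letter. The result is a positive multiple of the test for a candidate at time $n+1$, evaluated at a point reached by a shorter word. It is negative by induction.

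*Case D: It is empty and $t=q$.* The candidate arose from an execution of `report` with number $N$, and $P$ is a product of 3's and 5's. Since $x\notin U$, we have $2^xP\ne N$. Now $\theta/v=(2^xP/N)^k$, so Lemma 4 and (3) give
$$T_{\theta,2u,c_n}(2v,-v^2)\le v^2\bigl(2\delta u-(\theta/v-1)^2\bigr)\le-18\,\delta uv^2<0 .\qquad∎$$

**Lemma 9.** *For every $x$, we have $\operatorname{val}(\pi(x))\ge\lambda$. If $x\in U$, some word has $\phi(w)>\lambda$.*

*Proof.* We build a word from right to left. For $j=0,\ldots,n-1$, we prepend loop letters of $t_j$ whose primes have product $N_j$, and then the letter of the edge that the run takes at time $j$.

By (1), (2) and (5), removing these letters turns $T_{1,1,c_0}$ into a positive multiple of $T_{u_n,u_n,c_n}$, in $t_n$-coordinates. The multiplier is at most $2^{-n}$, since (3) implies $\beta<\frac12$ for every edge. The absolute value of this test is at most $2R+2$ on Δ. By (6), the acceptance probabilities of these words tend to λ. This proves the first statement.

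If $x\in U$, choose $n$ such that $t_n$ is `report` and $N_n=2^xP$, where $P$ is a product of 3's and 5's. Put $u=u_n=u_{n+1}$. To the word above, we prepend loop letters of $t_n$ with product $N_n$, then the query letter, and then loop letters of $q$ with product $P$. Now $\phi(w)-\lambda$ is a positive multiple of
$$T_{v,\,2u,\,c_{n+1}}(2v,-v^2)=v^2(1+2\delta u-c_{n+1})=v^2\bigl(\delta u-\tfrac12\delta^2u^2c_{n+2}\bigr).$$
This is positive, because $c_{n+2}\le2$ and $\delta u<1$. ∎

Lemmas 8 and 9 prove Theorem 1 for both acceptance criteria. They also show that $\operatorname{val}(\pi(x))=\lambda$ for $x\notin U$, and $\operatorname{val}(\pi(x))>\lambda$ for $x\in U$. Theorem 2 follows by taking $\pi_0=\pi(x_0)$ for a fixed $x_0\notin U$. ∎

**History of ideas.** The encoding of counters by prime exponents is Minsky's [9]. Quartz, Shevchenko, De Sterck and Liu [11], in their proof that mortality is undecidable for $2\times2$ matrices, store a counter in the fraction $p^n/(1-p^{n+1})$. Fractional linear maps can read this code without destroying it. The ratio $u/(1-\delta u)$ of the coefficients in our tests is a real counterpart of their code. They detect errors by divisibility and ask for an exact hit. We need an inequality, and it is supplied by Lemmas 4 and 7.

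## 3 Proof of Theorem 3 (six states, large gap)

### 3.1 Step 1: Reduction to one register

Following Minsky [9, Chapter 14], we use programs with one integer register. They have instructions $1,\ldots,m$ and a stop label 0. Instruction $s$ has a multiplier $\rho_s\in\{2,\frac12,-3,-\frac13\}$, an integer $b_s$, and a set of successor labels. For each successor $s'$, it permits the step
$$(s,n)\to(s',\rho_sn+b_s),\qquad\text{provided that }\rho_sn\in\mathbb Z .$$
The program *halts* if $(0,0)$ can be reached from $(1,1)$.

Halting is undecidable. To see this, represent two counters by $n=2^i(-3)^j$.

- Increments and decrements are multiplications and divisions.
- To add a constant, we double, and then we halve and add.
- To test whether $n\equiv r$ modulo 2 or 3, we subtract $r$, divide by $2$ or $-3$, and undo both operations.
- A counter is zero exactly if the corresponding residue is nonzero. The program guesses the branch and the residue, and a wrong guess gets stuck.

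We let the simulated machine empty both counters before it stops, and then we subtract 1.

### 3.2 Step 2: Modeling the register by nonnegative 3×3 matrices

For $z\in\mathbb Z^3$, define the row vector
$$[z]=(8^{z_1},8^{z_2},8^{z_3})\,/\,2^{z_1+z_2+z_3}.$$
Its entries have product 1, and adding a constant to all $z_i$ does not change it. If $\Lambda(z)$ is the diagonal matrix with diagonal $[z]$, then $[z]\Lambda(z')=[z+z']$.

Let $r=(0,1,3)$ and $K=2m+1$. To each instruction $s$ we assign a triple $(i,j,l)$:

| $\rho_s$ | $2$ | $1/2$ | $-3$ | $-1/3$ |
|---|---|---|---|---|
| $(i,j,l)$ | $(1,2,3)$ | $(3,2,1)$ | $(2,1,3)$ | $(3,1,2)$ |

In each case, $\rho_s=(r_l-r_j)/(r_j-r_i)$. Moreover, $\rho_sn$ is an integer exactly if $r_j-r_i$ divides $n$. We write $i(s)$ for the first entry of the triple, and put $i(0)=1$. With unit vectors $e_1,e_2,e_3$, the *code* of the configuration $(s,n)$ is
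$$[(Kn+s)\,e_{i(s)}].$$

We use two *shift matrices* $\Lambda(Kr)$ and $\Lambda(-Kr)$. For each instruction $s$ with triple $(i,j,l)$ and each successor $s'$, we also use a *step matrix*. It performs the following operations on a row vector, in this order:

1. Multiply by $\Lambda(-se_i)$.
2. Replace entries $i$ and $j$ by their average.
3. Permute the entries so that entry $l$ moves to position $i(s')$.
4. Multiply by $\Lambda((Kb_s+s')\,e_{i(s')})$.

All these matrices are rational and nonnegative. We denote them by $A_\sigma$, and we write $A_w$ for the product along a word $w$. Let $y$ be the code of $(1,1)$, and let $\psi(w)$ be the average of the three entries of $yA_w$.

**Lemma 10.** *If the program halts, some word has $\psi(w)=1$. Otherwise, every word has $\psi(w)>5/4$.*

*Proof.* Call an averaging operation *exact* if the two entries are already equal.

Start from the code of $(s_0,n)$, apply shifts with net count $t\in\mathbb Z$, and then apply a step matrix for $(s,s')$. Just before the averaging, the vector is
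$$[(Kn+s_0)\,e_{i(s_0)}+Ktr-se_i].$$
Modulo $K$, exponent $i$ minus exponent $j$ is one of $s_0-s$, $-s_0-s$ and $-s$. Since $K=2m+1$, exactness forces $s_0=s$. It is then equivalent to $n=t(r_j-r_i)$.

Such a $t$ exists exactly if the instruction is permitted. In that case, exponent $l$ exceeds the other two by $Kt(r_l-r_j)=K\rho_sn$, and the outcome is the code of $(s',\rho_sn+b_s)$. Thus the words in which every averaging is exact describe precisely the computations of the program, followed by some shifts. The code of $(0,0)$ is $(1,1,1)$, which proves the first statement.

Now suppose that the program does not halt. Averaging cannot decrease the product of the entries, and all other operations preserve it. At the first inexact averaging, the two entries differ by a factor of at least 8. The product therefore grows by a factor of at least $(9/2)^2/8>2$. By the inequality between the arithmetic and geometric means, $\psi(w)>2^{1/3}>5/4$.

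If every averaging is exact, the final vector is $[(Kn+s)\,e_{i(s)}+Ktr]$ with $(s,n)\ne(0,0)$. Equality of its three entries would force first $t=0$ and then $Kn+s=0$, which is impossible. So we can perform one additional, inexact averaging. It does not change the average of all three entries, and the previous estimate applies. ∎

We add a restart letter $\#$ with the matrix $A_\#=\frac4{15}(1,1,1)^Ty$. Then
$$yA_wA_\#=\tfrac45\,\psi(w)\,y .$$
Over the enlarged alphabet, Lemma 10 yields:
$$\inf_w\psi(w)=0\ \text{ if the program halts},\qquad \psi(w)\ge1\ \text{ for all }w\text{ otherwise}.\tag{7}$$

### 3.3 Step 3: Amplifying the gap with three extra states

We let two rare events compete over many rounds. This idea is due to Freivalds [6] and was developed in [4, 7].

The states are $1,2,3,G,B,B'$. The start state is $B$, and the accepting state is $G$. Choose a rational $0<\zeta<1$ so small that $\zeta y$ and every row of every $\zeta A_\sigma$ have sum at most 1. We add two letters, `begin` and `check`.

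- On an old letter σ, state $i\in\{1,2,3\}$ moves to $j\in\{1,2,3\}$ with probability $\zeta A_\sigma(i,j)$, and otherwise to $G$. State $B'$ stays with probability ζ, and otherwise moves to $B$. States $G$ and $B$ stay.
- On `begin`, each of $G,1,2,3$ moves to $j\in\{1,2,3\}$ with probability $\zeta y_j/3$, and otherwise to $G$. Each of $B,B'$ moves to $B'$ with probability εζ, and otherwise to $B$.
- On `check`, states $1,2,3$ move to $B$, and $B'$ moves to $G$. States $G$ and $B$ stay.

Let $a$ be the total probability of the states $G,1,2,3$. Initially $a=0$, and only `check` can change it.

If no `begin` has occurred since the preceding `check`, or since the start, then $1,2,3,B'$ are empty and `check` has no effect. Otherwise, let $w$ be the word read since the last `begin`, and put $\tau=\zeta^{|w|+1}$. Then `check` performs
$$a\mapsto a\,\bigl(1-\tau\psi(w)\bigr)+(1-a)\,\varepsilon\tau.\tag{8}$$
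Here $\tau\psi(w)\le1$, because it is a probability.

Suppose that the program does not halt. Then $\psi(w)\ge1$ by (7). If $a\le\varepsilon$, the right side of (8) is at most $\varepsilon(1-\tau\psi(w))+\varepsilon\tau\le\varepsilon$. Hence the value is at most ε.

Suppose that the program halts. If we repeat the block `begin` $w$ `check`, then $a$ converges to the fixed point $\varepsilon/(\varepsilon+\psi(w))$ of (8), because the slope of this map lies strictly between $-1$ and $1$. After each `check`, the number $a$ is the acceptance probability. By (7), the fixed point can be made arbitrarily close to 1, so the value is 1.

For the last assertion of Theorem 3, choose $\varepsilon<\lambda$. ∎

## 4 Outlook

We leave open whether strict emptiness is undecidable for three states and a *rational* cutpoint. The obstacle in our proof is recurrence (5). It forces the cutpoint to equal a series over the whole run, and we have no reason to expect its sum to be rational. If a fixed computable output vector is allowed, the constant can be moved there: take $\lambda>\frac12$ in Theorem 1, replace $f$ by $(\frac1{2\lambda},0,0)^T$, and use the cutpoint $\frac12$.

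We also do not know whether six states are needed in Theorem 3. In both constructions, the alphabet grows with the simulated program, and we have not tried to reduce it.

## References

1. M. O. Rabin. Probabilistic automata. *Information and Control* 6 (1963), 230–245.
2. V. D. Blondel and V. Canterini. Undecidable problems for probabilistic automata of fixed dimension. *Theory of Computing Systems* 36 (2003), 231–245.
3. V. Claus. The (n,k)-bounded emptiness-problem for probabilistic acceptors and related problems. *Acta Informatica* 16 (1981), 139–160.
4. A. Condon and R. J. Lipton. On the complexity of space bounded interactive proofs. *FOCS 1989*, 462–467.
5. S. Dube. Undecidable problems in fractal geometry. *Complex Systems* 7 (1993), 423–444.
6. R. Freivalds. Probabilistic two-way machines. *MFCS 1981*, 33–45.
7. H. Gimbert and Y. Oualhadj. Probabilistic automata on finite words: decidable and undecidable problems. *ICALP 2010*, Part II, 527–538.
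8. O. Madani, S. Hanks and A. Condon. On the undecidability of probabilistic planning and related stochastic optimization problems. *Artificial Intelligence* 147 (2003), 5–34.
9. M. L. Minsky. *Computation: Finite and Infinite Machines*. Prentice-Hall, 1967.
10. M. Nasu and N. Honda. Mappings induced by PGSM-mappings and some recursively unsolvable problems of finite probabilistic automata. *Information and Control* 15 (1969), 250–273.
11. T. Quartz, I. O. Shevchenko, H. De Sterck and J. Liu. Mortality is undecidable for 2×2 integer matrices. arXiv:2611.06562, 2026.
12. G. Rote. Probabilistic finite automaton emptiness is undecidable for a fixed automaton. arXiv:2412.05198, 2024.
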